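# Scheduling Logical Clocks under CCSL Constraints Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

We study schedulability in the Clock Constraint Specification Language (CCSL), the problem of whether a finite set of constraints on logical clocks admits an infinite execution. Its decidability has been open, and existing tools either search up to a bound or require a finite state space. We show that the problem is $\Pi^0_1$-complete. It becomes $\Sigma^1_1$-complete if every clock must tick infinitely often. We then locate the border of decidability: for the ten core operators, we classify all 256 fragments that contain precedence and delay. Seven of them are minimal undecidable, and four are maximal decidable. All four allow clocks to drift apart without bound.

## Introduction

Embedded systems are often specified before the duration of their actions is known. At that stage one can still say which events precede, exclude or accompany each other. CCSL (André 2009), the companion language of the UML profile MARTE, expresses such requirements with *logical clocks*. A clock ticks whenever its event occurs, and constraints relate the ticks of different clocks.

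The basic consistency question for a specification is *schedulability*: can the clocks keep ticking forever? It has been posed in two forms. Zhang et al. (2019) ask for an infinite sequence of steps in each of which some clock ticks. Mallet and Zhang (2018) ask that every clock tick infinitely often.

Earlier work gives partial answers. Specifications with a finite state space can be model checked (Yin et al. 2013), and conditions that ensure finiteness are known (Mallet and Millo 2013; Mallet, Millo, and de Simone 2013). For other specifications one can search for bounded or periodic schedules (Zhang and Mallet 2015). Closest to our work, Zhang et al. (2019) prove that bounded schedulability is NP-complete. They give a sound procedure for the general problem and record that this problem is open. To our knowledge it has remained so. The following example shows why a bounded search is not enough.

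**Example 1.** A fusion task $f$ combines the $k$-th samples of two sensors $a$ and $b$. Sensor $b$ is triggered by every second sample of $a$, and at most $d$ pairs can be buffered:
$$b=\mathrm{per}(a,2),\qquad \sup(a,b)\prec f,\qquad f\prec_d \inf(a,b).$$
Here $\inf(a,b)$ ticks when the first sample of a pair arrives, and $\sup(a,b)$ ticks when the pair is complete. The following is an execution for $d=2$.

| step | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| ticks | $a$ | $a,b$ | $f$ | $a$ |
| counts of $a,b,f$ | 1,0,0 | 2,1,0 | 2,1,1 | 3,1,1 |

Now $a$ waits for $f$, which waits for $b$, which waits for $a$. In general $a$ can tick $2d-1$ times but no more. The specification is never schedulable, although for large $d$ it has long executions.

CCSL has no conditional operator, and a precedence behaves like a place of a Petri net, which cannot be tested for zero. However, infimum and supremum reveal the *sign* of the difference between two tick counts. Decidability depends on whether the remaining operators can use this information. When they cannot, we describe the possible futures of an execution by an arithmetic formula or by finitely many summaries.

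Our contributions are as follows. (1) We show that both forms of schedulability are undecidable, and so are boundedness and the existence of a periodic schedule. (2) We show that undecidability persists without any Boolean operator on clocks. (3) We give decision procedures for four fragments and prove that they cover every remaining case with precedence and delay. After the preliminaries, one section is devoted to each contribution.

## Preliminaries

Let $C$ be a finite, non-empty set of clocks. A *history* $x\in\mathbb N^C$ records how often each clock has ticked. A *step* is a non-empty set $S\subseteq C$. It leads from $x$ to the history $x'$ obtained by adding 1 to the clocks in $S$.

**Definition 2.** A *specification* is a finite set of constraints of the following forms, where $a,b,c\in C$ are arbitrary clocks and $d\ge0$, $p\ge1$ are given in binary.

| operator | constraint | condition |
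|---|---|---|
| causality | $a\preceq b$ | $x(b)\le x(a)$ |
| precedence | $a\prec b$ | $x(b)\le x(a)$ |
| delay | $a=\mathrm{del}(b,d)$ | $x(a)=\max(x(b)-d,0)$ |
| periodicity | $a=\mathrm{per}(b,p)$ | $x(a)=\lfloor x(b)/p\rfloor$ |
| infimum | $a=\inf(b,c)$ | $x(a)=\max(x(b),x(c))$ |
| supremum | $a=\sup(b,c)$ | $x(a)=\min(x(b),x(c))$ |
| subclock | $a\subseteq b$ | if $a\in S$ then $b\in S$ |
| exclusion | $a\mathbin{\#}b$ | $a\notin S$ or $b\notin S$ |
| union | $a=b+c$ | $a\in S$ iff $b\in S$ or $c\in S$ |
| intersection | $a=b*c$ | $a\in S$ iff $b\in S$ and $c\in S$ |

A history is *valid* if it satisfies the conditions of all constraints of the first six forms. The last four forms are *step constraints*. We write $x\to x'$ if both histories are valid, a step satisfying the step constraints leads from $x$ to $x'$, and $x'(b)\le x(a)$ for every precedence $a\prec b$.

Thus $a\prec b$ forbids $b$ to tick while the two counts are equal. We call infimum and supremum the *extremal* operators.

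**Definition 3.** A *schedule* is an infinite path $0\to x_1\to x_2\to\cdots$. A *finite schedule* is a finite path of this form. A schedule is *live* if every clock ticks infinitely often. A specification is *schedulable* if it has a schedule.

By König's lemma, a specification is schedulable iff it has finite schedules of every length. Hence schedulability is in $\Pi^0_1$.

We nest expressions, each of which stands for a fresh clock. The ticks of this clock are determined by its operands, and it ticks only when one of them does. Adding it therefore neither creates nor destroys schedules. We abbreviate $a\prec\mathrm{del}(b,d)$ by $a\prec_d b$. This requires $x'(b)\le x(a)+d$ in every step.

Given a schedule, let $t_a(k)$ be the position of the step in which $a$ ticks for the $k$-th time, or $\infty$ if there is none. Then $a\prec_d b$ says that $t_a(k)<t_b(k+d)$ whenever the right-hand side is finite. Moreover, $t_{\inf(a,b)}=\min(t_a,t_b)$ and $t_{\sup(a,b)}=\max(t_a,t_b)$.

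A *fragment* is a set of operators that contains precedence and delay, the two operators that express a bounded buffer. Our main result is the following.

**Theorem 4.** *Schedulability in a fragment is $\Pi^0_1$-complete if the fragment contains*

1. *an extremal operator, and union or intersection; or*
2. *an extremal operator, periodicity and subclock; or*
3. *both extremal operators and periodicity.*

*In every other fragment it is decidable.*

## Specifications for counter machines

A *counter machine* has finitely many states, an initial state $q_0$, and counters over $\mathbb N$ that start at 0. Each transition increments a counter, decrements a positive counter, or checks that a counter is zero. We use two classical facts about machines with two counters.

- The existence of an infinite run is $\Pi^0_1$-complete, even for deterministic machines (Minsky 1967).
- For nondeterministic machines, the existence of a run that visits a given state infinitely often is $\Sigma^1_1$-hard (Alur and Henzinger 1994).

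We assume that no transition is a self-loop. This is achieved by following each self-loop with an increment and a decrement through fresh states.

We first replace zero tests by the tests that an extremal operator provides. Fix $\mathrm{ext}\in\{\inf,\sup\}$.

**Definition 5.** A *signed machine* has counters over $\mathbb Z$ that start at 0. Each transition leads to a different state and adds $+1$ or $-1$ to one counter. Some transitions are *guarded*. If $\mathrm{ext}=\inf$, a guarded transition may fire only when it increases the absolute value of its counter. If $\mathrm{ext}=\sup$, it may fire only when it decreases this value.

To turn a counter machine into a signed machine, replace each transition by a path through fresh states, as follows. A bullet indicates a guard.

| | increment | decrement | zero test |
|---|---|---|---|
| $\inf$ | $+1$ | $-1,\ +1^\bullet,\ -1$ | $-1^\bullet,\ +1$ |
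| $\sup$ | $+1$ | $-1^\bullet$ | $-1,\ +1^\bullet$ |

From a value $c\ge0$, either decrement path can be completed iff $c\ge1$, and it ends with $c-1$. Either test path can be completed iff $c=0$, and it ends with 0. So the infinite runs of the two machines correspond one to one.

Fix a signed machine with transitions $T=\{1,\dots,N\}$, where we may assume $N\ge2$. Let $\mathit{In}(q)$ and $\mathit{Out}(q)$ be the sets of transitions that enter and leave state $q$. For each counter $j$, let $P_j$, $M_j$ and $G_j$ be the sets of its $+1$, $-1$ and guarded transitions. Let $\mathcal U$ consist of all these sets, all singletons, $\emptyset$ and $T$.

We use a clock $X_U$ for each $U\in\mathcal U$. A step is the *action* $t$ if, among these clocks, exactly those with $t\in U$ tick. It is *neutral* if all of them tick, and *idle* if none does.

**Definition 6.** For $\nu\in\{0,1\}$, a *$\nu$-selector* is a specification containing the clocks $X_U$ such that:

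1. every schedule consists of actions, neutral steps and idle steps, and has infinitely many actions;
2. if $\nu=0$ there are no neutral steps, and if $\nu=1$ there is a neutral step between any two actions;
3. every sequence in $T^\omega$ is the sequence of actions of some schedule.

A selector produces arbitrary sequences of transitions. To retain only the runs, we add the following *core* constraints for all states $q$ and counters $j$:
$$X_{\mathit{In}(q)}\prec_{\nu+\iota(q)}X_{\mathit{Out}(q)},\qquad X_{G_j}\subseteq \mathrm{ext}(X_{P_j},X_{M_j}).$$
Here $\iota(q_0)=1$, and $\iota(q)=0$ for all other states.

**Lemma 7.** *A schedule of a $\nu$-selector satisfies the core constraints iff its actions form a run of the signed machine.*

*Proof.* For a history $x$, put
$$\mathit{tok}(q)=\iota(q)+x(X_{\mathit{In}(q)})-x(X_{\mathit{Out}(q)}),\qquad \mathit{val}(j)=x(X_{P_j})-x(X_{M_j}).$$
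Neutral and idle steps do not change these numbers. An action moves one unit of $\mathit{tok}$ from its source to its target and applies its update to $\mathit{val}$. The precedence for $q$ requires $\mathit{tok}(q)+\nu\ge1$ before a step in which $X_{\mathit{Out}(q)}$ ticks, and $\mathit{tok}(q)+\nu\ge0$ before any other step.

Suppose that the actions so far form a run ending in state $p$. Then $\mathit{tok}$ is 1 at $p$ and 0 elsewhere, and $\mathit{val}$ gives the counter values. Consider the next step.

- An idle step satisfies the core constraints.
- A neutral step satisfies them too, since then $\nu=1$ and both operands of each extremal operator tick.
- An action with source $q\ne p$ leads to a violation. For $\nu=0$ this is immediate. For $\nu=1$ the action makes $\mathit{tok}(q)=-1$, and the next neutral step violates the precedence for $q$.
- An action with source $p$ satisfies all precedences. Let $j$ be its counter. Exactly one of $X_{P_j}$ and $X_{M_j}$ ticks. The maximum of their counts therefore grows iff $|\mathit{val}(j)|$ increases, and the minimum grows iff $|\mathit{val}(j)|$ decreases. So the subclock constraints hold iff the transition may fire.

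Both directions follow by induction on the steps. ∎

The *plain selector* consists of $X_{\{t\}}\mathbin{\#}X_{\{t'\}}$ for $t\ne t'$, the unions $X_U=\sum_{t\in U}X_{\{t\}}$ for $|U|\ge2$, and $X_\emptyset\prec X_\emptyset$. The last constraint prevents $X_\emptyset$ from ticking. Every step is an action and every action is always possible, so this is a 0-selector. Applying Lemma 7 to two-counter machines settles the general problem.

**Theorem 8.** *Schedulability is $\Pi^0_1$-complete, even for specifications with only two extremal constraints.*

Smaller fragments need other selectors. They are constructed in the appendix.

**Lemma 9.** *Using precedence and delay, one can construct*

- *(a) a 0-selector with union;*
- *(b) a 0-selector with intersection and $\mathrm{ext}$;*
- *(c) a 1-selector with subclock and periodicity.*

*In (c), every schedule is live, and some clock $\beta$ ticks exactly in the actions.*

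The subclock constraints of the core can be avoided in (a) and (b), since $a\subseteq b$ is equivalent both to $b=a+b$ and to $a=a*b$. Lemmas 7 and 9 thus give:

**Theorem 10.** *Schedulability is $\Pi^0_1$-complete in cases 1 and 2 of Theorem 4.*

The same constructions settle three related problems. Call a specification *bounded* if, for the two operands of each causality, precedence and extremal constraint, the difference of their counts is bounded over all finite schedules.

**Corollary 11.** *The existence of a live schedule is $\Sigma^1_1$-complete. Boundedness is undecidable, and so is the existence of a schedule whose sequence of steps is ultimately periodic.*

*Proof.* The first problem is in $\Sigma^1_1$ by its definition. For hardness, take selector (c), the core constraints, and a new clock $r$ with $r\subseteq\beta$ and $r\subseteq X_{\mathit{In}(q)}$. The clock $r$ may tick exactly in the actions that enter $q$, and all other clocks tick infinitely often. So there is a live schedule iff some run visits $q$ infinitely often.

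For the other two problems, extend a deterministic two-counter machine $A$ by counters 3 and 4. After each step of $A$, the new machine increments counter 3, transfers it to counter 4 one unit at a time, and transfers it back. If $A$ halts, the new machine alternates an increment and a decrement forever. The plain selector and the core constraints for this machine have exactly one schedule.

If $A$ does not halt, the increment that starts the transfers recurs at unbounded distances, and counter 3 is unbounded. So the schedule is not ultimately periodic and the specification is not bounded.

If $A$ halts, the sequence of configurations is ultimately periodic, and hence so is the sequence of steps. The signed machine then has finitely many reachable configurations. For $\nu=0$ the proof of Lemma 7 also applies to finite schedules, so $\mathit{tok}$ and $\mathit{val}$ are bounded on them. Thus the specification is bounded. ∎

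## Specifications without step constraints

We turn to case 3 of Theorem 4. Without step constraints, the core constraints are no longer available to tie a counter update to a transition. We instead store both counters in the *index* of a single tick. This uses the prime-power coding of Minsky (1967), under which a machine step is a linear map on each residue class, as in Conway (1972).

For $p\ge1$ and $r\ge0$, write $a[pk+r]$ for $\mathrm{per}(\mathrm{del}(a,r),p)$. The $k$-th tick of this clock is the $(pk+r)$-th tick of $a$.

**Definition 12.** A *track* is a triple of clocks $(u,w,v)$ with the constraints
$$\inf(u,v)\prec w,\qquad w\prec\sup(u,v),\qquad \sup(u,v)\prec_1\inf(u,v).$$
Its *lap* $n$ consists of the $n$-th ticks of the three clocks.

The constraints say that laps take place one after the other, each in the order $u,w,v$ or $v,w,u$. We call a lap *marked* in the first case. If one clock of a track ticks infinitely often, then all three do.

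Let $(u,w,v)$ and $(u',w',v')$ be tracks, and let $f,g$ be expressions of the form $pk+r$. The *link from $f$ to $g$* consists of
$$\inf(v[f],u'[g])\prec w[f],\qquad v[f]\prec\sup(w[f],v'[g]).$$

**Lemma 13.** *Suppose both tracks complete infinitely many laps. The link holds iff, for every $k\ge1$ such that lap $n=f(k)$ of the first track is marked, the index $n'=g(k)$ satisfies*
$$t_{u'}(n')<t_w(n)<t_v(n)<t_{v'}(n').$$
*In that case lap $n'$ of the second track is marked too.*

*Proof.* For each $k$ the link requires
$$\min(t_v(n),t_{u'}(n'))<t_w(n)\quad\text{and}\quad t_v(n)<\max(t_w(n),t_{v'}(n')).$$
If lap $n$ is unmarked, then $t_v(n)<t_w(n)$, and both requirements hold. If it is marked, then $t_w(n)<t_v(n)$, and they reduce to $t_{u'}(n')<t_w(n)$ and $t_v(n)<t_{v'}(n')$. ∎

A link thus passes a mark on to another lap, and it places no restriction on unmarked laps.

**Theorem 14.** *Schedulability is $\Pi^0_1$-complete for precedence, delay, periodicity, infimum and supremum.*

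*Proof.* Take a deterministic two-counter machine without self-loops, which stops exactly in state $h$. If after $i$ steps it is in state $q_i$ with counter values $c_1,c_2$, put
$$n_i=2^{c_1}3^{c_2}5^{i+2}.$$
Then $n_0=25$ and $n_i<n_{i+1}\le15n_i$.

The residue $r=n_i\bmod6$ determines which counters are zero. So a state $q\ne h$ and a residue $r$ determine a next state $q'$ and a factor $\mu\in\{5,10,15,5/2,5/3\}$ with $n_{i+1}=\mu n_i$. The factor $5/2$ occurs only if $2\mid r$, and $5/3$ only if $3\mid r$. Hence $6\mu$ and $\mu r$ are natural numbers.

The specification has a track $(u_q,w_q,v_q)$ for each state $q$, and the following constraints:

1. $w_p\prec w_q[16k]$ for all states $p,q$;
2. $u_{q_0}[k+24]\prec v_{q_0}[2k+23]$;
3. for each $q\ne h$ and $0\le r<6$, the link from $6k+r$ on track $q$ to $6\mu k+\mu r$ on track $q'$;
4. $v_h\prec u_h$.

We show that it is schedulable iff the machine does not halt.

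First, suppose there is a schedule. Some track completes infinitely many laps, so by (1) all tracks do. Constraint (2) for $k=1$ says that lap 25 of track $q_0$ is marked. Every $n_i$ has the form $6k+r$ with $k\ge1$. By Lemma 13 and induction, lap $n_i$ of track $q_i$ is therefore marked for every configuration of the run. By (4), track $h$ has no marked lap, so the machine never reaches $h$.

Second, suppose the machine runs forever. We build a schedule in which one track clock ticks per step. At the start, the tracks take turns running one unmarked lap each until all have completed 24 laps. Then $u_{q_0}$ ticks.

Stages $i=0,1,\dots$ follow. At the beginning of stage $i$, every track has completed exactly $n_i-1$ laps, and track $q_i$ has also made the tick of $u_{q_i}$ in lap $n_i$. The stage has four parts.

- All tracks other than $q_i$ run unmarked laps until they have completed $n_{i+1}-1$ laps.
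- The clock $u_{q_{i+1}}$ ticks. This opens lap $n_{i+1}$, because $q_{i+1}\ne q_i$.
- The clocks $w_{q_i}$ and $v_{q_i}$ tick, in this order.
- Track $q_i$ runs unmarked laps until it has completed $n_{i+1}-1$ laps.

This establishes the situation required for stage $i+1$.

The marked laps are exactly the laps $n_i$ of the tracks $q_i$, and their ticks occur in the order required by Lemma 13. So (3) and (4) hold. Constraint (2) holds for $k=1$ because lap 25 is marked, and for $k\ge2$ because $k+24<2k+23$.

Constraint (1) holds at the start because the tracks take turns. In stage $i$, every tick of a clock $w_q$ has an index below $15n_i$. If this index is $16k$, then $k\le n_i-1$, so all tracks completed lap $k$ before the stage. ∎

## Criteria for decidability

The remaining fragments fall into three groups, each with its own decision procedure.

**No extremal operator.** Here a difference of counts is only ever required to be large enough. It can be stored in a place of a Petri net, as in the marked graphs of Mallet, Millo, and de Simone (2013).

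**Theorem 15.** *Without infimum and supremum, schedulability is in* EXPSPACE.

*Proof.* We build a Petri net of polynomial size, with numbers in binary. Each constraint $a\prec b$ or $a\preceq b$ has a place holding $x(a)-x(b)$. Each delay $a=\mathrm{del}(b,d)$ has a place holding $\min(x(b),d)$, with maximum $d$. Each periodicity $a=\mathrm{per}(b,p)$ has a place holding $x(b)\bmod p$, with maximum $p-1$. Places of the last two kinds have complementary places, so the net can test whether or not they are at their maximum.

To simulate a step, the net guesses a non-empty set $S$ and stores it in two places per clock. It then treats the constraints in turn, and blocks if a check fails.

- A step constraint is checked on $S$.
- For $a\prec b$, the net first removes a token if $b\in S$, and then adds one if $a\in S$. For $a\preceq b$ it does the same in the opposite order.
- For a delay or periodicity, it checks that $a\in S$ iff $b\in S$ and the stored value is at its maximum. It then updates this value.

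Finally the net clears $S$ and adds a token to a place that counts steps.

The net is unbounded iff there are finite schedules of every length. Boundedness of Petri nets is in EXPSPACE (Rackoff 1978). ∎

**One extremal operator.** Suppose now that only one extremal operator occurs, and that all step constraints are exclusions. The valid histories are then closed under pointwise maximum or minimum, like the solutions of the max-closed constraints of Jeavons and Cooper (1995). This turns reachability into a condition on single steps. We order histories pointwise.

**Lemma 16.** *Let $x\le y$ be valid histories of a specification without subclock, union and intersection.*

- *(a) If supremum does not occur, then $x\to^*y$ iff every valid $z\ne y$ with $x\le z\le y$ has a successor $z'\le y$.*
- *(b) If infimum does not occur, then $x\to^*y$ iff every valid $z\ne x$ with $x\le z\le y$ has a predecessor $z'\ge x$.*

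*Proof.* (a) If the condition holds, start at $x$ and repeatedly move to a successor below or equal to $y$. The sum of the counts grows, so this ends at $y$.

For the converse, write $\sqcup$ for the pointwise maximum. Every validity condition has one of the forms $x(b)\le x(a)$, $x(a)=\max(x(b),x(c))$, or $x(a)=\varphi(x(b))$ with $\varphi$ non-decreasing. Each form is preserved by $\sqcup$.

Let $s\to s'$, and let $z$ be valid. Then $s\sqcup z$ and $s'\sqcup z$ are valid. They differ by at most 1 on each clock, and only on clocks that tick in $s\to s'$. So the exclusions are respected. For a precedence $a\prec b$, we have $s'(b)\le s(a)$ and $z(b)\le z(a)$, and thus $(s'\sqcup z)(b)\le(s\sqcup z)(a)$. Hence the two histories are equal, or $s\sqcup z\to s'\sqcup z$.

Now let $x\le z\le y$ with $z\ne y$. Applying $\sqcup\,z$ to a path from $x$ to $y$ and deleting repetitions gives a non-empty path from $z$ to $y$. Its first step provides $z'$.

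(b) If the condition holds, walk backwards from $y$ to $x$. For the converse, the preceding argument holds with the pointwise minimum in place of $\sqcup$. It turns a path from $x$ to $y$ into a non-empty path from $x$ to $z$, whose last step provides $z'$. ∎

**Theorem 17.** *Consider a specification without subclock, union and intersection that does not use both extremal operators. One can compute a quantifier-free formula of Presburger arithmetic with congruences that defines the histories from which an infinite path starts. In particular, schedulability is decidable.*

*Proof.* Validity and the relation $\to$ are definable in Presburger arithmetic, since all delays and periods are constants. By Lemma 16, so is $\to^*$. By König's lemma, an infinite path starts at $x$ iff
$$\forall \ell\ \exists y.\ \ x\to^*y\ \wedge\ \sum_{c\in C}y(c)\ge \ell .$$
Presburger arithmetic with congruences has effective quantifier elimination (Presburger 1929), which yields the formula. To decide schedulability, evaluate it at $x=0$. ∎

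The formula can be computed once and then evaluated on the current values at runtime, as Felli et al. (2023) do for anticipatory monitoring. This detects an unavoidable deadlock at the earliest possible step. For a schedulable specification, a scheduler that only moves to histories satisfying the formula never gets stuck.

**No periodicity, union or intersection.** In the last group, both extremal operators may occur together with subclock and exclusion. We show that a set of clocks that has run far enough ahead of the others can continue alone.

Let $K$ be 2 plus the largest delay in the specification, or 2 if there is no delay. For a non-empty $H\subseteq C$, call a history $x$ *$H$-split* if $x(a)\ge K$ and $x(a)\ge x(b)+K$ for all $a\in H$ and $b\notin H$. For $H=C$ only the first condition applies. The next lemma is proved in the appendix.

**Lemma 18.** *Consider a specification without periodicity, union and intersection. Let $x\to x'$ be a step $S$ of a finite schedule, where $x$ and $x'$ are $H$-split and $S\cap H\ne\emptyset$. Let $y$ be valid and $H$-split, with $y-x$ constant on $H$. Then the step $S\cap H$ gives $y\to y'$, where $y'$ is $H$-split and $y'-x'$ is constant on $H$.*

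Let $n=|C|$. In the style of Rackoff's induction, define thresholds
$$B_j=K+n^j\prod_{i<j}(B_i+1)\quad(1\le j\le n),\qquad L=n\sum_{j=1}^nB_j .$$

**Theorem 19.** *A specification without periodicity, union and intersection is schedulable iff it has a finite schedule of length $L$. This can be decided in* EXPSPACE.

*Proof.* Every schedule has a prefix of length $L$. Conversely, take a finite schedule of this length.

Sort the counts of a history as $z_1\ge\dots\ge z_n$, put $z_{n+1}=0$, and call $\gamma_j=z_j-z_{j+1}$ its *$j$-th gap*. In one step each $z_j$ grows by 0 or 1, so each gap changes by at most 1.

If $\gamma_j<B_j$ held for all $j$ in the last history, then its counts would sum to less than $L$. This is impossible, since steps are non-empty. So there is a first position $\tau$ at which some gap $\gamma_j$ reaches $B_j$. Up to $\tau$, we have $\gamma_i\le B_i$ for all $i$.

Let $\sigma$ be the last position before $\tau$ with $\gamma_j=K$. From $\sigma$ to $\tau$ we have $\gamma_j\ge K\ge2$. Hence the set $H$ of the $j$ clocks with the largest counts does not change in this interval, and all histories in it are $H$-split.

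The *summary* of such a history consists of $\gamma_1,\dots,\gamma_{j-1}$ and the list of the clocks of $H$ by decreasing count, with ties broken in a fixed way. It determines all differences of counts within $H$. There are at most $B_j-K$ summaries.

For each of the $B_j-K+1$ values $K,\dots,B_j$, take the first position from $\sigma$ on at which $\gamma_j$ has this value. Two of these positions, $\rho<\rho'$, have the same summary. So $x_{\rho'}-x_\rho$ is constant on $H$. The constant is positive, since $\gamma_j$ has grown and $z_{j+1}$ has not decreased.

Intersect the steps between $\rho$ and $\rho'$ with $H$, and delete the empty sets. The resulting sequence is non-empty. By Lemma 18, it can be executed from every valid $H$-split history $y$ for which $y-x_\rho$ is constant on $H$. It ends in another history with these properties. Starting at $x_\rho$, we can thus repeat it forever and obtain a schedule.

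For the complexity, let $\kappa=(K+2)n^n$ and $R_j=\prod_{i\le j}(B_i+1)$. Then $R_0=1$ and $R_j\le\kappa R_{j-1}^2$, so $L\le nR_n\le n\kappa^{2^n}$. A finite schedule of length $L$ can therefore be guessed step by step in exponential space, and Savitch's theorem applies. ∎

In this fragment the bounded search of Zhang et al. (2019) thus becomes complete at depth $L$. We can now assemble the classification.

*Proof of Theorem 4.* Cases 1–3 are Theorems 10 and 14. Consider any other fragment. If it has no extremal operator, Theorem 15 applies. Otherwise it has neither union nor intersection, as case 1 fails. If it also lacks periodicity, Theorem 19 applies. If it has periodicity, then it has no subclock and only one extremal operator, as cases 2 and 3 fail. So Theorem 17 applies. ∎

## Conclusions

**Consequences for tools.** No terminating procedure decides schedulability for all CCSL specifications. In particular, no computable search depth makes bounded analysis complete. For live schedules, neither existence nor non-existence is recursively enumerable. Theorem 4 tells from the operators of a fragment alone whether a complete schedulability test exists for it.

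**Future work.** Our classification concerns schedules that need not be live. We have not classified the fragments for live schedules, where the argument of Theorem 19 fails because it stops all clocks outside $H$. Operator sets without precedence or without delay are also not fully covered. Finally, we give only upper bounds for the decidable fragments, and their exact complexity remains to be determined.

## Appendix

### Specifications for counter machines

*Proof of Lemma 9.* Each selector has a clock $e$ whose ticks divide a schedule into *rounds*. A round ends with a tick of $e$, and its other steps are *interior*. Write $\mathit{once}(a)$ for the pair of constraints $a\prec e$ and $e\prec_1a$. It says that $a$ ticks exactly once per round, in an interior step.

In all three constructions, every clock would tick only finitely often if $e$ did. So every schedule has infinitely many rounds.

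**(a)** Use clocks $g_1\prec\dots\prec g_N$ with $\mathit{once}(g_t)$ for all $t$. They tick in $N$ different steps of each round. Add $X_{\{t\}}\subseteq g_t$, expressed by a union. Add also $X_U=\sum_{t\in U}X_{\{t\}}$ for $|U|\ge2$, $X_\emptyset\prec X_\emptyset$, and $\mathit{once}(X_T)$.

Exactly one $X_{\{t\}}$ ticks in each round. Its step is the action $t$, and all other steps are idle. Conversely, any $t$ is realized by the round $g_1,\dots,g_N,e$ in which $X_{\{t\}}$ ticks together with $g_t$.

**(b)** Use clocks $w_t$ with $\mathit{once}(w_t)$ for $t\in T$. For non-empty $U\in\mathcal U$, let $W_U$ be obtained by applying $\mathrm{ext}$ to all $w_t$ with $t\in U$, and require $X_U=W_U*W_T$. Add $X_\emptyset\prec X_\emptyset$, and $X_\emptyset=X_{\{t\}}*X_{\{t'\}}$ for $t\ne t'$.

In each round, $W_U$ ticks with the first of its clocks if $\mathrm{ext}=\inf$, and with the last if $\mathrm{ext}=\sup$. So $X_U$ can tick only in the step of $W_T$, and it does so iff some $w_t$ with $t\in U$ ticks there. At least one $w_t$ ticks in this step. At most one does, since $X_\emptyset$ never ticks. Thus this step is an action, and all other steps are idle.

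To realize $t$, let $w_t$ tick alone, then all other $w_{t'}$ together, and then $e$. For $\mathrm{ext}=\sup$, swap the first two steps.

**(c)** For a set $A$ of clocks, let $\mathit{cover}_k(A)$ consist of $e=\mathrm{per}(h,k+1)$ and $a\subseteq h$ for all $a\in A$, where $h$ is a fresh clock. Then $h$ ticks in the last step and in exactly $k$ interior steps of each round. So the clocks of $A$ together occupy at most $k$ interior steps per round. Conversely, suitable ticks of $h$ exist whenever this bound holds and each round has at least $k$ interior steps.

Use clocks $g_1\prec\dots\prec g_N\prec\beta\prec\alpha$, a clock $s$, and clocks $w_U$ for $U\in\mathcal U$. Impose $\mathit{once}$ on all of them. Put $A_t=\{s\}\cup\{g_{t'}\mid t'\ne t\}$, and add the following constraints for all $U\in\mathcal U$:

1. $\mathit{cover}_N(\{s,g_1,\dots,g_N\})$;
2. $\alpha\subseteq X_U$, $e\subseteq X_U$, $w_U\subseteq X_U$, and $\mathit{cover}_2(\{X_U,\beta\})$;
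3. $\mathit{cover}_{N+1}(A_t\cup\{X_U\})$ for each $t\notin U$;
4. $\mathit{cover}_{N+1}(A_t\cup\{w_U,\beta\})$ for each $t\in U$.

Consider a round. By (1), $s$ ticks with exactly one clock $g_t$. For this $t$, the set $A_t$ occupies all $N$ steps of $g_1,\dots,g_N$. By (2), $X_U$ ticks with $\alpha$ and with $e$, possibly with $\beta$, and nowhere else.

If $t\notin U$, then (3) leaves $X_U$ only one interior step, so it does not tick with $\beta$. If $t\in U$, then (4) forces $w_U$, and hence $X_U$, to tick with $\beta$. So the step of $\beta$ is the action $t$, the steps of $\alpha$ and $e$ are neutral, and all other steps are idle.

To realize $t$, take the round $g_1,\dots,g_N,\beta,\alpha,e$, and let $s$ tick with $g_t$. Let $w_U$ tick with $\beta$ if $t\in U$, and with $\alpha$ otherwise. Let $X_U$ tick exactly with $w_U$, $\alpha$ and $e$. Then (1), (2) and the instances of (3) and (4) for $t$ can be satisfied. So can the instances for $t'\ne t$, since $A_{t'}$ occupies only $N-1$ steps.

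Every clock ticks in every round from the second on, so all schedules are live. ∎

### Criteria for decidability

*Proof of Lemma 18.* Let $y'$ be obtained from $y$ by the step $S\cap H$. Only clocks in $H$ advance, so $y'$ is $H$-split. On $H$ we have $y'-x'=y-x$, which is constant. It remains to check the constraints.

An exclusion holds for $S\cap H$ because it holds for $S$. For a subclock constraint $a\subseteq b$, the history $x$ is reached by a finite schedule, so $x(a)\le x(b)$. Hence $a\in H$ implies $b\in H$, and the constraint holds for $S\cap H$.

Now take a constraint of another form. If none of its clocks is in $H$, then none of them ticks, and the constraint holds because $y$ is valid. If all its clocks are in $H$, its conditions are invariant under adding a constant to their counts, so they carry over from $x\to x'$. For a delay, this uses that all counts in $H$ exceed $d$.

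Finally, suppose that the constraint has clocks both inside and outside $H$.

- It is not a delay, because the two counts of a delay differ by less than $K$.
- If it is $a\preceq b$ or $a\prec b$, then $x(b)\le x(a)$ gives $a\in H$ and $b\notin H$. So $y'(b)=y(b)\le y(a)\le y'(a)$.
- If it is $a=\inf(b,c)$, exactly one operand lies in $H$, since $a$ has the same count as one of them. Say $b\in H$. Both $x$ and $x'$ are valid and $H$-split, so $a\in H$ and $x'(a)=x'(b)$. Hence $y'(a)=y'(b)=\max(y'(b),y'(c))$.
- If it is $a=\sup(b,c)$, we may again assume $b\in H$ and $c\notin H$. Then $a\notin H$, so $y'(a)=y(a)=y(c)=y'(c)=\min(y'(b),y'(c))$. ∎
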